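\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{A quadratic quantum speedup over gradient descent\\ for monotone convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study black-box convex optimization problems with monotone structure. The basic problem is to maximize a linear function of unit $\ell_1$ norm, up to additive error $\eps$, over a down-closed convex subset of $[0,1]^n$ given by a membership oracle. We solve it with $\tO(\sqrt n/\eps)$ quantum queries. The same bound holds for minimizing any convex function on the cube that becomes monotone when a known linear function of unit $\ell_1$ norm is added to it. For Lipschitz functions, this is the square root of the $O(n/\eps^2)$ bound for gradient descent.

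At constant accuracy, classical algorithms need $\Omega(n)$ queries even with a separation or subgradient oracle, and quantum algorithms need $\Omega(\sqrt n)$. The speedup is therefore quadratic, it holds against all classical first-order methods, and it is optimal up to logarithmic factors. This answers a question of Garg, Kothari, Netrapalli, and Sherif. The algorithm lets a particle fall against the boundary of the feasible set, and an exact operator identity shows that simulating the boundary costs only the square root of the force applied.
\end{abstract}

\section{Introduction}

Can a quantum computer minimize a convex function with fewer queries than gradient descent? Garg, Kothari, Netrapalli, and Sherif~\cite{GKNS21a} made this question precise by fixing a class of functions on which gradient descent is classically optimal and asking for its quantum query complexity. For Lipschitz functions on a Euclidean ball of large dimension, they proved that the answer is no. In the opposite regime of high accuracy, Childs~\cite{Chi26} and Augustino et al.~\cite{ACF26} recently showed that quantum algorithms need about $n$ queries in dimension $n$, as many as classical cutting-plane methods.

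Garg et al.\ also found an exception. The functions $\max_j z_jx_j$, with $z\in\{-1,1\}^n$ hidden, can be minimized with $O(\sqrt n)$ quantum queries, while classical algorithms need $\Omega(n)$. Their algorithm learns $z$ by quantum group testing~\cite{Bel14}, and so relies on each linear piece involving a single coordinate. Their first open problem asks for a richer class with a quantum speedup.

We show that a quadratic speedup holds for convex optimization with monotone structure in general. The instances may be curved or may have exponentially many dense linear pieces with arbitrary real coefficients.

\subsection{Monotone convex optimization}

Inequalities between vectors are coordinatewise. A \emph{packing body} is a nonempty closed convex set $\K\subseteq[0,1]^n$ that is down-closed, meaning that $x\in\K$ and $0\le y\le x$ imply $y\in\K$. Examples include the feasible regions of packing linear and semidefinite programs, matroid and matching polytopes, and the nonnegative parts of unit balls of unconditional norms.

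\begin{problem}[Packing]\label{prob:pack}
Given $\eps\in(0,1)$, a vector $c\ge0$ with $\|c\|_1=1$, and a membership oracle for a packing body $\K$, output $x\in\K$ with $c\cdot x\ge\OPT-\eps$, where $\OPT=\max_{y\in\K}c\cdot y$.
\end{problem}

The corresponding problem for functions asks only for a one-sided bound on the partial derivatives.

\begin{problem}[One-sided Lipschitz minimization]\label{prob:min}
Let $f:[0,1]^n\to\R$ be continuous and convex. Suppose $f(x)+c\cdot x$ is nondecreasing in each coordinate, for a known $c\ge0$ with $\|c\|_1=G$. Given $\eps\in(0,G)$ and an oracle for $f$, output $x$ with $f(x)\le\min f+\eps$.
\end{problem}

\subsection{Classical algorithms for monotone convex optimization}

Suppose that $f$ is also $O(G)$-Lipschitz in the $\ell_\infty$ norm. Its subgradients then have Euclidean norm $O(G)$, and the cube has diameter $\sqrt n$, so projected subgradient descent solves Problem~\ref{prob:min} with $O(nG^2/\eps^2)$ queries. The center of gravity method uses $O(n\log(2G/\eps))$ queries~\cite{NY83}. At constant accuracy, monotonicity does not help a classical algorithm, and gradient descent is optimal.

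\begin{restatable}[Lower bounds]{theorem}{LB}\label{thm:lb}
For $\eps=1/40$ and $G=1$, Problems~\ref{prob:pack} and~\ref{prob:min} require $\Omega(n)$ randomized queries and $\Omega(\sqrt n)$ quantum queries. This holds even with a separation oracle for $\K$ or a subgradient oracle for $f$, and even if $f$ is $3$-Lipschitz in the $\ell_\infty$ norm.
\end{restatable}

\subsection{Quantum algorithms for monotone convex optimization}

Our main result matches the quantum lower bound up to logarithmic factors.

\begin{restatable}[Quantum algorithm for packing]{theorem}{MAIN}\label{thm:main}
There is a bounded-error quantum algorithm that solves Problem~\ref{prob:pack} using $O\bigl(\frac{\sqrt n}{\eps}\log^{12}\frac{2n}{\eps}\bigr)$ membership queries. Its output always lies in $\K$.
\end{restatable}

The body need not contain a ball, and no separation oracle is used. The theorem concerns queries only, and we make no claim about the number of gates. It has the following consequences for functions.

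\begin{restatable}[Quantum algorithms for minimization]{theorem}{FUN}\label{thm:fun}
The following bounds hold for bounded-error quantum algorithms that query only function values.
\begin{enumerate}
\item[(a)] Problem~\ref{prob:min} can be solved with $\tO(\sqrt n\,G/\eps)$ queries.
\item[(b)] Let $f:[0,1]^n\to\R$ be convex, nondecreasing, and $G$-Lipschitz in the $\ell_\infty$ norm. Then $f$ can be minimized to error $\eps<G$ over any known nonempty closed convex $X\subseteq[0,1]^n$ with $\tO(\sqrt n\,(G/\eps)^3)$ queries.
\end{enumerate}
\end{restatable}

Some classes with no monotonicity promise reduce to these. For instance, \emph{every} continuous convex function from the probability simplex to $[0,1]$ can be minimized over the distributions with entries at most $W/n$ using $\tO(W\sqrt n/\eps)$ queries (Corollary~\ref{cor:simplex}). Corollary~\ref{cor:sparse} covers maxima of sparse affine functions, including the example of Garg et al.

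We now describe the proof of Theorem~\ref{thm:main} informally. Place a particle in the feasible set, make the boundary an impenetrable wall, and push the particle in direction $c$ with a force $\lambda\approx n/\eps^2$. A virial identity, whose boundary term has the right sign by convexity, shows that the particle makes substantial progress in unit time.

The evolution depends on $\K$ only through the wall. If $\psi$ is the wave function and $T$ is the kinetic energy, the effect of the wall is to cancel the part $\chi$ of $T\psi$ that lies outside the feasible set. We call $\chi$ the \emph{leak}. The adversary method simulates unit time with about $\|\chi\|$ queries, however large $T$ and $\lambda$ are.

The main step is to bound the leak. The usual kinetic energy is unsuitable, since the Laplacian of a function with a kink at the wall is not square integrable. We instead choose $T$ to behave like the $\ell_1$ norm of the momentum. We build it from the real part of an operator that moves amplitude only downward, and that therefore preserves every down-closed set. The imaginary part $A$ of this operator satisfies the exact identity
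\[
\tfrac{d}{dt}\ip{A}=\lambda\ip{c\cdot\nabla A}-2\|\chi\|^2 .
\]
Thus the \emph{square} of the leak balances the applied force, and the cost is about $\sqrt\lambda\approx\sqrt n/\eps$.

\subsection{Related work}

Chakrabarti et al.~\cite{CCLW20} and van Apeldoorn et al.~\cite{vAGGdW20} optimize over general convex bodies with $\tO(n)$ quantum membership queries, by computing subgradients from function values. The same idea lets value queries match the rates of classical first-order methods~\cite{AHF25}. By Theorem~\ref{thm:lb}, no method that feeds such subgradients to a classical algorithm can use $o(n)$ of them on our problems. We know of no published algorithm that solves either problem with $o(n)$ queries.

The known lower bounds concern other regimes. The bound of \cite{GKNS21a}, extended to smooth functions in \cite{GKNS21b}, is $\Omega(\sqrt n)$ up to logarithms when expressed in terms of the dimension. The near-linear bounds of \cite{Chi26,ACF26} use ill-conditioned quadratics and inverse-polynomial accuracy.

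The closest algorithm is Belovs' group testing algorithm~\cite{Bel14}, which handles the bodies $\{x\in[0,1]^n:x_j=0\text{ for all }j\in S\}$. It was extended to gapped group testing in \cite{ABRW16}. Its adversary solution pairs feasible queries with queries that violate one constraint, and this suggested our pairing of $\psi$ with $\chi$. We turn adversary solutions into algorithms by the construction of Belovs and Yolcu~\cite{BY23}; see also \cite{LMRSS11,BJY24}.

Optimization by Schr\"odinger dynamics was developed as quantum Hamiltonian descent~\cite{LHLW23,LZJ25}. Chakrabarti et al.~\cite{CHW25} analyzed its query complexity and, under assumptions on the cost of simulation, found no improvement over classical methods with exact oracles. Evolution compressed to a subspace is known as Zeno dynamics~\cite{FP08}. Our two identities belong to the Rellich--Pohozaev family; see \cite{RS14} for a nonlocal example. The leak identity rests on the classical fact that the self-commutator of an analytic Toeplitz operator is the squared modulus of a Hankel operator.

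\subsection{Paper organization and summary of contributions}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} by adapting known arguments. Section~\ref{sec:alg} contains the main contribution, the proof of Theorem~\ref{thm:main}. Section~\ref{sec:fun} derives the results for functions, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

As in \cite{GKNS21a}, an algorithm chooses a finite grid of arbitrarily fine precision and may query its points in superposition. Oracle answers are exact, and operations that do not depend on the input are free. Algorithms must succeed with probability $2/3$. The notation $\tO$ hides factors polylogarithmic in the parameters. We write $x_+$ for the coordinatewise positive part of $x$, and $\one$ for the all-ones vector.

We analyze the algorithm in $L^2(\R^n)$ and pass to finite registers in Section~\ref{sec:sim}. Inner products are conjugate-linear in the first argument. Let $p=-i\nabla_x$. We identify a function $m(p)$ with its Fourier multiplier, and write $\partial_jm$ and $\nabla m$ for derivatives in $p$. Pointwise inequalities between real multipliers are operator inequalities, and
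\begin{equation}\label{eq:comm}
[x_j,m]=i\,\partial_jm .
\end{equation}

\section{Lower bounds}\label{sec:lb}

\LB*

For a hidden set $S\subseteq[n]$, consider the oracle that takes an ordering of $[n]$ and returns the first element of $S$, or reports that $S$ is empty.

\begin{lemma}[Hardness of guessing $S$]\label{lem:guess}
Let $S$ be uniformly random. An algorithm that outputs $\hat S$ with $\E|S\triangle\hat S|\le0.45n$ makes at least $n/20$ queries to this oracle if it is randomized, and at least $\sqrt n/800$ if it is quantum.
\end{lemma}

\begin{proof}
The randomized bound follows the argument of \cite[Section 3]{GKNS21a}. A query reveals the bits of $S$ up to the first $1$ in the ordering, and the unrevealed bits stay uniform. It therefore reveals at most two new bits in expectation. After $q$ queries we have $\E|S\triangle\hat S|\ge(n-2q)/2$.

For the quantum bound we use the adversary method~\cite{Amb02}. Let $\xi_S$ be the state of the algorithm on input $S$, and let $\Phi=\sum_j\E_S\|\xi_S-\xi_{S\triangle\{j\}}\|^2$. Initially $\Phi=0$. At the end, bit $j$ is guessed correctly with probability at most $\frac12+\frac12\E_S\|\xi_S-\xi_{S\triangle\{j\}}\|$. By Cauchy--Schwarz, the final value of $\Phi$ is at least $n/100$.

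For an ordering $\pi$, let $\Gamma_\pi$ be the adjacency matrix of the hypercube edges across which the answer to $\pi$ changes. Each such edge joins a set to the set obtained by deleting its first element. So $\Gamma_\pi=M+M^{\mathsf T}$, where $M$ has at most one $1$ per row and at most $n$ per column, and $\|\Gamma_\pi\|\le2\sqrt n$. Let $a_\pi(S)$ be the norm of the part of $\xi_S$ that queries $\pi$. One query changes $\Phi$ by at most $4\cdot2^{-n}\sum_\pi a_\pi^{\mathsf T}\Gamma_\pi a_\pi\le8\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $c=\one/n$ and
\[
\K_S=\{x\in[0,1]^n:x_j\le\tfrac12\text{ for all }j\in S\},\qquad f_S(x)=2\max_{j\in S}x_j-c\cdot x,
\]
where an empty maximum is $0$. Ordering the coordinates by decreasing $x_j$ simulates any of the oracles in the theorem with $O(1)$ queries.

Given an $\eps$-optimal $x$, guess $\hat S=\{j:x_j\le1/2\}$. For $\K_S$ we have $\hat S\supseteq S$, and each element of $\hat S\setminus S$ costs at least $1/(2n)$ in the objective. For $f_S$ the same is true because
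\[
f_S(x)-\min f_S\ge\max_{j\in S}x_j+\frac1n\sum_{j\notin S}(1-x_j).
\]
In both cases $|S\triangle\hat S|\le2\eps n$. Allowing for failure, $\E|S\triangle\hat S|\le n/3+n/20$, so Lemma~\ref{lem:guess} applies.
\end{proof}

\section{Quantum algorithm}\label{sec:alg}

\MAIN*

The algorithm repeatedly improves a known point $x^0\in\K$. We first define the dynamics used in one round. We then bound its leak, show that it makes progress, and simulate it with queries.

The parameters of a round are an integer $J\ge2$, a force $\lambda\ge1$, and a width $\sigma\in(0,1]$. We put $\tau=2^{-J}$ and require
\begin{equation}\label{eq:small}
\lambda n\sqrt\tau\le1 .
\end{equation}
Until their values are chosen in Section~\ref{sec:progress}, they are otherwise arbitrary, and every $O(\cdot)$ hides an absolute constant.

\subsection{The kinetic energy and its basic properties}

Define a nonnegative random variable as follows. Choose $r\in[J]$ with probability $w_r$, where $w_1=2\tau$ and $w_r=2^{r-1}\tau$ for $r\ge2$. Then draw an exponential random variable of mean $2^{-r}$. The weights sum to $1$ and satisfy $\tau/2\le w_r2^{-r}\le\tau$. Let $Z\in\R^n$ have independent coordinates with this distribution. Then
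\begin{equation}\label{eq:Z}
\E Z_j\le J\tau,\qquad \E(e^{Z_j}-1)=\sum_r\frac{w_r2^{-r}}{1-2^{-r}}\le2J\tau .
\end{equation}
Let $(L\psi)(x)=\E\,\psi(x+Z)$. This is the multiplier
\[
L(p)=\prod_{j=1}^n\phi(p_j),\qquad \phi(s)=\sum_{r=1}^J\frac{w_r}{1-i2^{-r}s}.
\]
We use the real multipliers
\[
C=\frac{L+L^*}{2},\qquad T=\frac{1-C}{\tau},\qquad A=\frac{L-L^*}{2i\tau},\qquad B=T+n .
\]
Here $T$ is the kinetic energy. By \eqref{eq:small} we have $T\ge0$ and $1\le B\le3/\tau$. In particular, $B^2\le3B/\tau$.

\begin{lemma}[Properties of the multipliers]\label{lem:symbol}
There is a function $\rho:\R^n\to(0,1]$ such that, for all $p$ and $j$,
\[
|L|\le\rho,\qquad|\partial_jL|\le2J\tau\rho,\qquad\|p\|_1\,\rho\le14B .
\]
Moreover, $T\le J\|p\|_1$ and $|A|\le28JB$.
\end{lemma}

\begin{proof}
Let $\kappa(s)=1+\tau(|s|-2)_+/14$. We claim that $|\phi|\le1/\kappa$. This is clear for $|s|\le2$. If $2<|s|\le1/\tau$, take the largest $r\le J$ with $2^{-r}|s|\ge1$. Then $2^{-r}<2/|s|$, so $w_r\ge\tau|s|/4$. The $r$th term of $\phi$ has modulus at most $w_r/\sqrt2$, and hence
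\[
|\phi(s)|\le1-(1-2^{-1/2})\tau|s|/4\le1-\tau|s|/14\le1/\kappa(s).
\]
If $|s|>1/\tau$, then $|\phi(s)|\le(1+\tau^2s^2)^{-1/2}\le1/\kappa(s)$. This proves the claim. Differentiating term by term also gives $|\phi'(s)|\le J\tau/(1+\tau^2s^2)\le2J\tau/\kappa(s)$.

Set $\rho=\prod_j\kappa(p_j)^{-1}$. The first two bounds follow. Since $1/\rho\ge1+\tau(\|p\|_1-2n)/14$, we have
\[
\tau(\|p\|_1-2n)\rho/14\le1-\rho\le1-C=\tau T,
\]
which gives the third.

By \eqref{eq:Z}, $|1-L|\le\E|p\cdot Z|\le J\tau\|p\|_1$. Thus $T$ and $|A|$ are both at most $J\|p\|_1$. Where $\rho\ge1/2$, this gives $|A|\le2J\|p\|_1\rho\le28JB$. Where $\rho<1/2$, we have $|A|\le1/\tau\le2T$.
\end{proof}

\subsection{The dynamics}

Extend the body downward to $\Omega=\{x\in\R^n:x_+\in\K\}$. This set is closed and convex, has nonempty interior, and contains every point lying below one of its points. The function $h(x)=c\cdot x$ has maximum $\OPT$ on $\Omega$. Let $\Pi$ denote multiplication by the indicator of $\Omega$, and let $\Pi^\perp=1-\Pi$. One membership query implements the reflection $2\Pi-1$.

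Since $Z\ge0$, the condition $x+Z\in\Omega$ implies $x\in\Omega$. Therefore
\begin{equation}\label{eq:oneside}
\Pi^\perp L\,\Pi=0 .
\end{equation}

On the range of $\Pi$, define the Hamiltonian
\[
H=\Pi T\Pi-\lambda h .
\]
It is self-adjoint, being a bounded perturbation of a multiplication operator. The initial state is supported on the box $x^0+[-\sigma,0]^n\subseteq\Omega$, where it equals
\[
\psi_0(x)=\prod_{j=1}^n\sqrt{2/\sigma}\,\sin\bigl(\pi(x^0_j-x_j)/\sigma\bigr).
\]
For $t\in[0,1]$ let $\psi_t=e^{-iHt}\psi_0$, and write $\ip{M}_t=\ip{\psi_t,M\psi_t}$. We omit $t$ when it is fixed. The \emph{leak} is $\chi_t=\Pi^\perp T\psi_t$. As an equation on all of $\R^n$, the dynamics reads
\begin{equation}\label{eq:schr}
\dot\psi=-i(T-\lambda h)\psi+i\chi .
\end{equation}

Let $D_t=\OPT-\ip{h}_t\ge0$ be the expected optimality gap. We have $\ip{h}_0=h(x^0)-\sigma/2$ and $\|p_j\psi_0\|=\pi/\sigma$. Lemma~\ref{lem:symbol} and conservation of energy give
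\begin{equation}\label{eq:energy}
\ip{B}_0\le5Jn/\sigma,\qquad\ip{B}_t=\ip{B}_0+\lambda(D_0-D_t).
\end{equation}

Although $\Omega$ is unbounded, the particle does not travel far.

\begin{lemma}[Localization]\label{lem:local}
Let $R=6J$. For all $j$ and $t\in[0,1]$,
\[
\|e^{|x_j|}\psi_t\|\le e^{2J+1},\qquad\|x_j1_{\{|x_j|>R\}}\psi_t\|\le\tau,\qquad\|x_j\psi_t\|\le7J .
\]
\end{lemma}

\begin{proof}
Let $w(x)=\exp(\min\{|x_j|,N\})$. We have $|w(x)/w(x\pm Z)-1|\le e^{Z_j}-1$, so \eqref{eq:Z} gives $\|wTw^{-1}-T\|\le2J$. The vector $w\psi_t$ evolves under $H+\Pi(wTw^{-1}-T)\Pi$. Hence $\|w\psi_t\|\le e^{2Jt}\|w\psi_0\|\le e^{2J+1}$, and we let $N\to\infty$.

For $|s|>R$ we have $|s|\le Re^{-R}e^{|s|}$. The second norm is therefore at most $6Je^{1-4J}\le\tau$, and the third is at most $R+\tau$.
\end{proof}

By this lemma and the Schr\"odinger equation, $\psi_t$ is continuously differentiable in $t$ in every polynomially weighted $L^2$ space. This justifies the differentiations and commutators below.

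\subsection{Bounding the leak}

\begin{lemma}[The leak is balanced by the force]\label{lem:leak}
We have
\begin{equation}\label{eq:leak}
\frac{d}{dt}\ip{A}_t=\lambda\ip{c\cdot\nabla A}_t-2\|\chi_t\|^2 .
\end{equation}
Consequently, if $\ip{B}_0\le\lambda$, then $\int_0^1\|\chi_t\|^2\,dt\le57J\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:oneside}, only $L^*$ moves amplitude out of $\Omega$. Thus
\[
\chi=-\frac1{2\tau}\Pi^\perp L^*\psi,\qquad\Pi^\perp A\psi=-\frac1{2i\tau}\Pi^\perp L^*\psi=-i\chi .
\]
The operators $T$ and $A$ commute. Using \eqref{eq:schr} and \eqref{eq:comm}, we get
\[
\frac{d}{dt}\ip{A}=\ip{i[-\lambda h,A]}+2\Re\ip{i\chi,A\psi}=\lambda\ip{c\cdot\nabla A}+2\Re\ip{i\chi,-i\chi},
\]
which is \eqref{eq:leak}.

Lemma~\ref{lem:symbol} gives $|c\cdot\nabla A|\le2J$ and $|A|\le28JB$. Since $D_0\le2$, equation \eqref{eq:energy} gives $\ip{B}_1\le3\lambda$. Integrating \eqref{eq:leak}, we obtain $2\int_0^1\|\chi_t\|^2dt\le2J\lambda+28J(\lambda+3\lambda)$.
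\end{proof}

\subsection{The particle makes progress}\label{sec:progress}

The next lemma says that a large gap cannot persist unless the particle has a large kinetic energy. By \eqref{eq:energy}, it can gain kinetic energy only by reducing the gap.

\begin{lemma}[Virial inequality]\label{lem:virial}
There is an absolute constant $a\ge1$ such that
\[
\lambda\int_0^1(1-t)D_t\,dt\le aJ^2\Bigl(\ip{B}_0+\int_0^1\ip{B}_t\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
Fix a maximizer $x^*\in\K$ and put $y=x-x^*$. Define
\[
m_j=p_jC,\qquad Y=\sum_j(y_jm_j+m_jy_j),\qquad V(t)=\tfrac12\ip{Y}_t=\Re\sum_j\ip{\psi,y_jm_j\psi}.
\]
By Lemma~\ref{lem:symbol} and $B\le3/\tau$,
\begin{equation}\label{eq:m}
\sum_j|m_j|\le14B\le42/\tau,\qquad|\partial_km_j|\le1+28J\tau B\le85J .
\end{equation}
We will prove that
\begin{equation}\label{eq:two}
\dot V(t)\le-\lambda D_t+O(J^2)\ip{B}_t,\qquad|V(t)|\le O(J)\ip{B}_t .
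\end{equation}
The lemma follows by multiplying the first inequality by $1-t$ and using $\int_0^1(1-t)\dot V\,dt=\int_0^1V\,dt-V(0)$.

Let $\varphi=C\psi$ and $C'=p\cdot\nabla C$. The definition of $H$ and \eqref{eq:comm} give
\[
\dot\psi=-\frac i\tau\psi+\frac i\tau\Pi\varphi+i\lambda h\psi,\qquad Y\psi=-i\bigl(2y\cdot\nabla_x\varphi+n\varphi+C'\psi\bigr).
\]
Substitute these into $\dot V=\Re\ip{\dot\psi,Y\psi}$. The first term of $\dot\psi$ contributes nothing. The last contributes $\frac12\ip{i[-\lambda h,Y]}$, which we evaluate by \eqref{eq:comm}. The result is
\begin{equation}\label{eq:virial}
\dot V=-\frac1\tau\int_\Omega\operatorname{div}\bigl(y|\varphi|^2\bigr)\,dx-\frac1\tau\Re\ip{\Pi\varphi,C'\psi}+\lambda\Re\sum_j\ip{y_j\psi,(c\cdot\nabla m_j)\psi}.
\end{equation}
We treat the three terms in turn, and then bound $V$.

\emph{The wall term.} The multipliers $m_j$ and $\nabla C$ are bounded, so $\nabla_x\varphi$ and $y\varphi$ are in $L^2$. Hence the vector field $y|\varphi|^2$ is in $W^{1,1}$. By the divergence theorem, the integral in \eqref{eq:virial} equals $\int_{\partial\Omega}(x-x^*)\cdot\nu\,|\varphi|^2$, where $\nu$ is the outer normal. This is nonnegative, because $\Omega$ is convex and contains $x^*$. So the first term is at most $0$.

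\emph{The kinetic term.} We have $\Pi\varphi=\psi-\tau\Pi T\psi$, and Lemma~\ref{lem:symbol} gives $|C'|/\tau\le28JB$. The second term therefore has absolute value at most
\[
28J\bigl(\ip{B}+\tau\|T\psi\|\,\|B\psi\|\bigr)\le112J\ip{B}.
\]

\emph{The force term.} Write $c\cdot\nabla m_j=c_j+b_j$, where $b_j=-c_j\tau T+p_j\,c\cdot\nabla C$. The constants $c_j$ contribute $\lambda\ip{c\cdot y}=-\lambda D_t$. By Lemma~\ref{lem:symbol}, $|b_j|\le29J\tau B$, so $\|b_j\psi\|\le29J\sqrt{3\tau\ip{B}}$. By Lemma~\ref{lem:local}, $\|y_j\psi\|\le8J$. The $b_j$ thus contribute
\[
O\bigl(J^2\lambda n\sqrt{\tau\ip{B}}\bigr)=O(J^2)\ip{B},
\]
where we used \eqref{eq:small} and $\ip{B}\ge1$. This proves the first inequality in \eqref{eq:two}.

\emph{The size of $V$.} Fix a smooth compactly supported function $g$ with $g(s)=s$ on $[-1,1]$ and $|g(s)|\le|s|$ everywhere. Write $g(s)=\int\hat g(\xi)e^{i\xi s}d\xi$, and split
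\[
y_j=-x_j^*+\bigl(x_j-Rg(x_j/R)\bigr)+Rg(x_j/R).
\]
By \eqref{eq:m}, the first parts contribute at most $14\ip{B}$ to $|V|$. By Lemma~\ref{lem:local} and \eqref{eq:m}, the second parts contribute at most $n\cdot2\tau\cdot42/\tau\le84\ip{B}$.

For the third parts, let $e_j$ be the $j$th unit vector. For real $\eta$, the inequality $uv\le(u^2+v^2)/2$ and the derivative bound in \eqref{eq:m} give
\[
\bigl|\ip{\psi,e^{i\eta x_j}m_j\psi}\bigr|\le\int|\hat\psi(p+\eta e_j)|\,|m_j(p)|\,|\hat\psi(p)|\,dp\le\ip{|m_j|}+43J|\eta| .
\]
Take $\eta=\xi/R$, sum over $j$, and integrate against $R|\hat g(\xi)|$. The total is $O(R\ip{B}+Jn)=O(J)\ip{B}$. This proves the second inequality in \eqref{eq:two}.
\end{proof}

We can now fix the parameters. With $a$ as in Lemma~\ref{lem:virial}, let
\begin{equation}\label{eq:params}
\theta=\frac1{32aJ^2},\qquad\sigma=\theta\eps,\qquad\lambda=\frac{2Jn}{\sigma^2},
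\end{equation}
and let $J\ge2$ be the smallest integer for which \eqref{eq:small} holds. Then $J=O(\log(2n/\eps))$. By \eqref{eq:energy}, $\ip{B}_0/\lambda\le5\sigma/2\le1$, so the leak bound of Lemma~\ref{lem:leak} applies.

An \emph{ideal round} picks $t\in[0,1]$ uniformly and samples $x$ with density $|\psi_t|^2$. It rounds each coordinate down to a multiple of the largest power of two not exceeding $\sigma/2$, and returns the positive part $x'$ of the result. The point $x'$ always lies in $\K$.

\begin{lemma}[One round reduces the gap]\label{lem:round}
Suppose $\gamma=\OPT-h(x^0)\ge\eps$. With probability at least $2\theta$, an ideal round returns a point with $h(x')\ge h(x^0)+\theta\gamma$.
\end{lemma}

\begin{proof}
Note that $D_0\ge\gamma\ge\eps$. Let $I=\int_0^1(D_0-D_t)_+\,dt$. Lemma~\ref{lem:virial} and \eqref{eq:energy} imply
\[
\frac{D_0}{2}-I\le aJ^2\Bigl(\frac{2\ip{B}_0}{\lambda}+I\Bigr)\le\frac{5\eps}{32}+aJ^2I .
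\]
Hence $I\ge D_0/(8aJ^2)=4\theta D_0$.

The random variable $(h(x)-\ip{h}_0)_+$ lies in $[0,D_0]$, and by Jensen's inequality its mean is at least $I$. It is therefore at least $2\theta D_0$ with probability at least $2\theta$. In that event
\[
h(x')\ge h(x)-\sigma/2\ge h(x^0)-\sigma+2\theta\gamma\ge h(x^0)+\theta\gamma .\qedhere
\]
\end{proof}

\subsection{From dynamics to queries}\label{sec:sim}

\begin{lemma}[Simulating a round]\label{lem:sim}
Given $x^0\in\K$, the output of an ideal round can be sampled to total variation distance $\theta$ using $O(\sqrt{J\lambda}/\theta^2)$ membership queries.
\end{lemma}

\begin{proof}
Fix $t$. We exhibit an adversary solution for converting $\psi_0$ into $\psi_t$, and then apply the construction of \cite{BY23}, which we include for completeness.

\emph{The adversary solution.} Let $\mu=\sqrt{57J\lambda}$. For each packing body $\K\ni x^0$, define $v\in L^2([0,t]\times\R^n)$ by
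\[
v_s=\frac1{\sqrt2}\bigl(\mu^{1/2}\psi_s+i\mu^{-1/2}\chi_s\bigr).
\]
The vectors $\psi_s$ and $\chi_s$ are orthogonal, so Lemma~\ref{lem:leak} gives $\|v\|^2\le\mu$. The query $Q=2\Pi-1$ fixes $\psi_s$ and negates $\chi_s$.

Let primes denote the same objects for a second body containing $x^0$. The operator $T-\lambda h$ in \eqref{eq:schr} does not depend on the body, so
\[
\frac{d}{ds}\ip{\psi_s,\psi'_s}=\ip{i\chi_s,\psi'_s}+\ip{\psi_s,i\chi'_s}=\ip{v_s,v'_s}-\ip{Qv_s,Q'v'_s}.
\]
Integrating over $[0,t]$ shows that the families $\{\psi_0\oplus v\}_\K$ and $\{\psi_t\oplus Qv\}_\K$ have the same Gram matrix. Enlarge the second summand by an infinite-dimensional space on which $Q$ acts trivially. There is then a unitary $U$, independent of $\K$, that maps the first family to the second. Since $Q^2=1$, the one-query operation $(1\oplus Q)U$ maps $\psi_0\oplus v$ to $\psi_t\oplus v$.

\emph{The algorithm.} Use $N$ copies of the first summand and one copy of the second. For $k=1,\dots,N$, apply the above operation to the $k$th copy together with the second summand. These $N$ queries perform the map
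\[
N^{-1/2}(\psi_0\oplus\dots\oplus\psi_0\oplus v)\ \longmapsto\ N^{-1/2}(\psi_t\oplus\dots\oplus\psi_t\oplus v).
\]
We run them on the known unit vector $N^{-1/2}(\psi_0\oplus\dots\oplus\psi_0\oplus0)$. The result is within $2\sqrt{\mu/N}$ of $N^{-1/2}(\psi_t\oplus\dots\oplus\psi_t\oplus0)$. For $N=\lceil16\mu/\theta^2\rceil$, measuring the position samples $|\psi_t|^2$ to distance $\theta/2$.

\emph{Finite precision.} It remains to pass to finite registers with arbitrarily small further error, uniformly in $\K$. Since $\|\dot\psi_t\|=\|H\psi_0\|\le2/\tau+\lambda$, we may round $t$ to a fine finite grid.

The packing bodies form a compact set in the Hausdorff metric. If $\K$ and $\K'$ are within $\ell_\infty$ distance $\delta$, then $\Omega-\delta\one\subseteq\Omega'\subseteq\Omega+\delta\one$. Each line parallel to $\one$ meets the region between these translates in a segment of length $2\delta\sqrt n$. It follows that $Q$ is strongly continuous in $\K$. The states that occur in the $N$-query algorithm, over all $\K$, thus form a norm-compact set.

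Now answer a query at $x$ using the lower corner of the cell containing $x$ in a dyadic grid of spacing $\delta$. This replaces $\Omega$ by a set between $\Omega$ and $\Omega+\delta\one$. As $\delta\to0$, the rounded oracles converge strongly to the exact ones, uniformly in $\K$, and hence uniformly on the compact set of states.

Finally, consider the subspaces spanned by the indicators of finitely many cells, tensored with finite-dimensional subspaces of the other registers. They are invariant under the rounded oracles, and their projections can be chosen to converge strongly to the identity as $\delta\to0$. Compress the input-independent unitaries to such a subspace, and dilate the resulting contractions to unitaries. For small enough $\delta$, this finite algorithm makes $N$ queries and has additional error at most $\theta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
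Start at $x^0=0$, where the gap is at most $1$. Repeatedly simulate a round and test its output with a membership query. Replace $x^0$ by the output if it is feasible and has a larger objective value. The point $x^0$ stays in $\K$ and on a fixed finite grid.

By Lemmas~\ref{lem:round} and~\ref{lem:sim}, while the gap exceeds $\eps$, each round multiplies it by at most $1-\theta$ with probability at least $\theta$. The expected number of rounds until the gap is at most $\eps$ is therefore $O(\theta^{-2}\log(2/\eps))=O(J^5)$. By Markov's inequality, $O(J^5)$ rounds suffice with probability $2/3$. By \eqref{eq:params}, each round uses $O(\sqrt{J\lambda}/\theta^2)=O(J^7\sqrt n/\eps)$ queries.
\end{proof}

Since the output is always feasible, taking the best of $O(\log(1/\delta))$ runs reduces the failure probability to $\delta$.

\section{Minimizing convex functions}\label{sec:fun}

\FUN*

\begin{proof}
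(a) The function $g(x)=f(x)+c\cdot x-f(0)$ is convex, nondecreasing, and zero at the origin. Hence
\[
\K=\{(x,u)\in[0,1]^{n+1}:g(x)+Gu\le G\}
\]
is a packing body, and a membership query costs $O(1)$ queries to $f$. On $\K$ we have $c\cdot x+Gu\le G+f(0)-f(x)$. A minimizer $x^*$ of $f$ satisfies $0\le g(x^*)\le G$, so it attains equality with $u=1-g(x^*)/G$. It suffices to apply Theorem~\ref{thm:main} with objective $(c,G)/(2G)$ and error $\eps/(2G)$.

(b) We use the multiplicative weights reduction of \cite{PST95,AHK12}. Scale so that $G=1$, and let $\eta=\eps/4$ and $f^*=\min_Xf$. For $s\ge f(0)$, the set $\K_s=\{y\in[0,1]^n:f(y)\le s\}$ is a packing body.

Run $M=\lceil\eta^{-2}\ln(2n)\rceil$ steps. In step $k$, let $c^k$ be the probability vector with $c^k_j\propto\exp\bigl(\eta\sum_{l<k}(x^l_j-y^l_j)\bigr)$. Let $x^k$ minimize $c^k\cdot x$ over $X$, which needs no queries. Use Theorem~\ref{thm:main}, with its failure probability reduced, to find $y^k\in\K_s$ maximizing $c^k\cdot y$ to error $\eta$. Write $\bar x$ and $\bar y$ for the averages over all steps. Applying $e^u\le1+u+u^2$, valid for $|u|\le1$, to the sum of the unnormalized weights gives
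\[
\max_j(\bar x_j-\bar y_j)\le\frac1M\sum_kc^k\cdot(x^k-y^k)+\eta+\frac{\ln n}{\eta M}.
\]

If $s\ge f^*$, then $X$ meets $\K_s$, so $c^k\cdot(x^k-y^k)\le\eta$ for every $k$. Thus $\bar x\le\bar y+3\eta\one$. Monotonicity and the Lipschitz bound then give
\[
f(\bar x)\le f(\max\{\bar x,\bar y\})\le f(\bar y)+3\eta\le s+3\eta .
\]
So each level $s$ either yields $\bar x\in X$ with $f(\bar x)\le s+3\eta$, which one query checks, or shows that $s<f^*$. Binary search over $[f(0),f(0)+1]$ to precision $\eta$ finds a point of value at most $f^*+4\eta$.
\end{proof}

\subsection{Functions without a monotonicity promise}

Let $\Delta$ be the probability simplex in $\R^n$. For $1\le W\le n$, let $\Delta_W=\{x\in\Delta:x\le(W/n)\one\}$.

\begin{corollary}[Bounded functions on the simplex]\label{cor:simplex}
Any continuous convex $f:\Delta\to[0,1]$ can be minimized over $\Delta_W$ to error $\eps$ with $\tO(W\sqrt n/\eps)$ quantum queries.
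\end{corollary}

\begin{proof}
For $x\ge0$ let $\tilde f(x)=\|x\|_1f(x/\|x\|_1)$, with $\tilde f(0)=0$. This function is convex and homogeneous, hence subadditive, and $0\le\tilde f(x)\le\|x\|_1$. Let $F(x)=\tilde f(x)+(1-\|x\|_1)_+$. Then $F$ is convex and $F(x+z)\le F(x)+\|z\|_1$ for $z\ge0$. So $u\mapsto F((W/n)(\one-u))$ is an instance of Problem~\ref{prob:min} with $G=W$, and Theorem~\ref{thm:fun}(a) minimizes $F$ over $[0,W/n]^n$.

We have $F=f$ on $\Delta_W$. Conversely, any $x\in[0,W/n]^n$ yields $x'\in\Delta_W$ with $f(x')\le F(x)$. If $\|x\|_1\ge1$, normalize $x$. Otherwise, raise its coordinates until they sum to $1$.
\end{proof}

\begin{corollary}[Sparse linear pieces]\label{cor:sparse}
Let $f:\R^n\to\R$ be a maximum of finitely many unknown affine functions $a_k\cdot x-b_k$, where each $a_k$ has at most $s$ nonzero entries and $\|a_k\|_1=1$. Then $f$ can be minimized over $[0,1]^n$ to error $\eps$ with $\tO(s2^s\sqrt n/\eps^3)$ quantum queries.
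\end{corollary}

\begin{proof}
For $u,w\in[0,1]^n$ define
\[
g(u,w)=\max_k\bigl\{(a_k)_+\cdot u+(-a_k)_+\cdot(w-\one)-b_k\bigr\}.
\]
This function is convex, nondecreasing, and $1$-Lipschitz in $\ell_\infty$, and $g(x,\one-x)=f(x)$. Moreover, $g(u,w)+1$ is the maximum of $f$ over the box $\prod_j[-w_j,u_j+1]$.

By a union bound, there is a set of $O(s2^s\log(2n))$ sign vectors that realizes every sign pattern on every set of at most $s$ coordinates. Querying $f$ at the corresponding corners of the box evaluates $g$. Now apply Theorem~\ref{thm:fun}(b) with $X=\{(x,\one-x):x\in[0,1]^n\}$.
\end{proof}

The example of \cite{GKNS21a} is the case $s=1$ at constant $\eps$, after rescaling the cube inscribed in their unit ball. So we recover their speedup up to logarithmic factors.

The speedups in Theorem~\ref{thm:fun}(b) and Corollary~\ref{cor:simplex} are also quadratic and optimal, in the sense of Theorem~\ref{thm:lb}, at $\eps=1/40$. For the first, minimize $2\max_{j\in S}x_j+u$ over the set where $u=1-\frac1n\sum_jx_j$. This is the instance $f_S$ shifted by a constant.

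For the second, take $W=2$ and $f(x)=\max_{j\in S}(1-nx_j/2)_+$. With probability $1-o(1)$ we have $\bigl|2|S|/n-1\bigr|\le\eps$, and then the minimum is at most $\eps$. An $\eps$-optimal point has $x_j\ge2(1-2\eps)/n$ on $S$, and so has mass at most $3\eps$ outside $S$. Thus $\{j:x_j>1/n\}$ differs from $S$ in at most $3\eps n$ elements, and Lemma~\ref{lem:guess} applies for large $n$.

\section{Open problems}\label{sec:open}

We have determined the quantum query complexity of monotone convex optimization at constant accuracy, up to logarithmic factors. We have not determined its dependence on the accuracy, and our upper bound does not cover arbitrary convex functions.

\begin{enumerate}
\item Can every convex function on the cube that is $1$-Lipschitz in $\ell_\infty$ be minimized to constant error with $\tO(\sqrt n)$ queries? The sign of the wall term in \eqref{eq:virial} needs only convexity, but the leak identity depends on \eqref{eq:oneside}.
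\item What is the right dependence on $\eps$ in Problem~\ref{prob:pack}? Can the additive error be replaced by a relative error?
\item If the optimum differs from a known point in only $k$ coordinates, can $\sqrt n$ be replaced by $\sqrt k$, as in group testing?
\item The unitary $U$ in Lemma~\ref{lem:sim} is defined by a Gram matrix. Can the same query bound be achieved with polynomially many gates?
\end{enumerate}

\begin{thebibliography}{vAGGdW20}
\small
\bibitem[ABRW16]{ABRW16} A. Ambainis, A. Belovs, O. Regev, and R. de Wolf. Efficient quantum algorithms for (gapped) group testing and junta testing. SODA 2016. arXiv:1507.03126.
\bibitem[ACF+26]{ACF26} B. Augustino, S. Chakrabarti, E. Fontana, D. Herman, J. L. Kim, G. Ozgul, and N. Voronova. Near-optimal quantum lower bounds for convex optimization via Fourier rank. arXiv:2609.09035, 2026.
\bibitem[AHF+25]{AHF25} B. Augustino, D. Herman, E. Fontana, J. L. Kim, J. Watkins, S. Chakrabarti, and M. Pistoia. Fast convex optimization with quantum gradient methods. arXiv:2503.17356, 2025.
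\bibitem[AHK12]{AHK12} S. Arora, E. Hazan, and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8:121--164, 2012.
\bibitem[Amb02]{Amb02} A. Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.}, 64(4):750--767, 2002.
\bibitem[Bel14]{Bel14} A. Belovs. Quantum algorithms for learning symmetric juntas via adversary bound. CCC 2014. arXiv:1311.6777.
\bibitem[BJY24]{BJY24} A. Belovs, S. Jeffery, and D. Yolcu. Taming quantum time complexity. \emph{Quantum}, 2024. arXiv:2311.15873.
\bibitem[BY23]{BY23} A. Belovs and D. Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003, 2023.
\bibitem[CCLW20]{CCLW20} S. Chakrabarti, A. M. Childs, T. Li, and X. Wu. Quantum algorithms and lower bounds for convex optimization. \emph{Quantum}, 4:221, 2020.
\bibitem[Chi26]{Chi26} A. M. Childs. Quantum lower bounds for convex optimization and real matrix-vector query problems. arXiv:2609.05679, 2026.
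\bibitem[CHW+25]{CHW25} S. Chakrabarti, D. Herman, J. Watkins, E. Fontana, B. Augustino, J. L. Kim, and M. Pistoia. On speedups for convex optimization via quantum dynamics. arXiv:2503.24332, 2025.
\bibitem[FP08]{FP08} P. Facchi and S. Pascazio. Quantum Zeno dynamics: mathematical and physical aspects. \emph{J. Phys. A}, 41:493001, 2008.
\bibitem[GKNS21a]{GKNS21a} A. Garg, R. Kothari, P. Netrapalli, and S. Sherif. No quantum speedup over gradient descent for non-smooth convex optimization. ITCS 2021. arXiv:2010.01801.
\bibitem[GKNS21b]{GKNS21b} A. Garg, R. Kothari, P. Netrapalli, and S. Sherif. Near-optimal lower bounds for convex optimization for all orders of smoothness. NeurIPS 2021.
\bibitem[LHLW23]{LHLW23} J. Leng, E. Hickman, J. Li, and X. Wu. Quantum Hamiltonian descent. arXiv:2303.01471, 2023.
\bibitem[LMR+11]{LMRSS11} T. Lee, R. Mittal, B. W. Reichardt, R. \v{S}palek, and M. Szegedy. Quantum query complexity of state conversion. FOCS 2011. arXiv:1011.3020.
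\bibitem[LZJ+25]{LZJ25} J. Leng, Y. Zheng, Z. Jia, L. Fan, C. Zhao, Y. Peng, and X. Wu. Quantum Hamiltonian descent for non-smooth optimization. arXiv:2503.15878, 2025.
\bibitem[NY83]{NY83} A. Nemirovsky and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem[PST95]{PST95} S. Plotkin, D. Shmoys, and \'E. Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.}, 20(2):257--301, 1995.
\bibitem[RS14]{RS14} X. Ros-Oton and J. Serra. The Pohozaev identity for the fractional Laplacian. \emph{Arch. Ration. Mech. Anal.}, 213:587--628, 2014.
\bibitem[vAGGdW20]{vAGGdW20} J. van Apeldoorn, A. Gily\'en, S. Gribling, and R. de Wolf. Convex optimization using quantum oracles. \emph{Quantum}, 4:220, 2020.
\end{thebibliography}

\end{document}
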